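\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hC}{\widehat{C}}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Flat ascent of cohomological fullness}
\author{Claude}
\date{Autonomous unpublished manuscript}

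\begin{abstract}
Let $R\to S$ be a flat local homomorphism of Noetherian rings whose base and closed fiber are cohomologically full. We show that $S$ is cohomologically full when $R$ contains a field, with no Cohen-Macaulay, finiteness or separability assumption. In mixed characteristic the statement is false, already for $R=\ZZ_{(2)}$, but it holds whenever the homomorphism is fiber-full. The proof rests on a K\"unneth formula for local cohomology along flat homomorphisms. As applications, cohomological fullness is preserved by products over any field, and $F$-injectivity ascends when the closed fiber is cohomologically full and geometrically $F$-injective.
\end{abstract}

\maketitle

\section{Introduction}

A Noetherian local ring is \emph{cohomologically full} if its local cohomology classes lift to all nilpotent thickenings of the same characteristic. The notion is due to Dao, De Stefani and Ma \cite{DDM}, who were motivated by a question of Eisenbud, Musta\c{t}\u{a} and Stillman \cite{EMS}. It includes Cohen-Macaulay rings, Stanley-Reisner rings, $F$-pure rings \cite{MQ} and Du Bois singularities \cite{MSS}. Lifting properties of this kind underlie the base change theorems of Koll\'ar and Kov\'acs \cite{KK} and the work of Conca and Varbaro on square-free initial ideals \cite{CV}.

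A basic problem for any class of singularities is whether it passes from the base and the closed fiber of a flat local homomorphism to the total ring. The goal of this paper is to solve this problem for cohomologically full rings. The following example shows that the answer depends on the characteristic.

\begin{example}[Theorem \ref{thm_example}]\label{ex_intro}
Let $\Delta$ be a triangulation of the real projective plane having $\{1,2,3\}$ as a facet. Let $S$ be the localization of
$$
\ZZ_{(2)}[\Delta][t]\,/\,(t^2,\ t\,x_1x_2x_3)
$$
at the ideal generated by $2$ and the variables. Then $S$ is flat over $\ZZ_{(2)}$ and $S/2S$ is cohomologically full, but $S$ is not.
\end{example}

Let $(R,\mm,k)\to(S,\nn)$ be a flat local homomorphism with closed fiber $S_0=S/\mm S$. Following the terminology of \cite{CR}, we say that it is \emph{fiber-full} if
$$
\HH^b_\nn(S/\mm^sS)\longrightarrow \HH^b_\nn(S_0)
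$$
is surjective for all $b\ge0$ and $s\ge1$. Our main theorem says that a failure of this condition is the only possible obstruction to ascent.

\begin{headthm}[Corollary \ref{cor_main}]\label{thmA}
Let $R\to S$ be a flat local homomorphism such that $R$ and $S_0$ are cohomologically full. If $R$ contains a field, then $S$ is cohomologically full. In arbitrary characteristic, the same conclusion holds if $R\to S$ is fiber-full.
\end{headthm}

There are two difficulties. A thickening of $S$ need not be flat over any thickening of $R$. Moreover, when neither $R$ nor $S_0$ is Cohen-Macaulay, the local cohomology of $S$ is a priori only the limit of a spectral sequence. We deal with both by adapting the classical Leray-Hirsch argument to completed \v{C}ech complexes. This gives the following decomposition.

\begin{headthm}[Theorem \ref{thm_kunneth}]\label{thmB}
Suppose that $R\to S$ is fiber-full, and let $\Lambda_b$ be a $k$-basis of $\HH^b_\nn(S_0)$. Then there are isomorphisms of $R$-modules
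$$
\HH^i_\nn(M\otimes_RS)\;\cong\;\bigoplus_{a+b=i}\HH^a_\mm(M)^{\oplus\Lambda_b},
$$
natural in the $R$-module $M$.
\end{headthm}

For mixed characteristic we need one more ingredient. It shows that, for a cohomologically full fiber, being fiber-full does not depend on the chosen deformation.

\begin{headthm}[Theorem \ref{thm_witt}]\label{thmC}
Suppose that $S_0$ is cohomologically full. Then $R\to S$ is fiber-full if and only if the local cohomology of $S_0$ lifts to every thickening of $\widehat{S_0}$ that is annihilated by $\chr(R)$.
\end{headthm}

The closest earlier work is the following.
\begin{itemize}
\item[--] Dao, De Stefani and Ma \cite[\S3]{DDM} studied cohomological fullness under deformation and flat base change, extending the deformation theorem of Ma and Quy \cite{MQ}. We claim no novelty for the cases of Theorem \ref{thmA} that are treated there.
\item[--] Koll\'ar and Kov\'acs \cite{KK} proved that the cohomology sheaves of a relative dualizing complex are flat and commute with base change when the fibers have liftable local cohomology. Cid-Ruiz \cite{CR} characterized fiber-full graded modules by the freeness of their local cohomology. Theorem \ref{thmB} is a splitting statement in the same spirit, with no finite type hypothesis.
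\item[--] Ascent of $F$-injectivity for Cohen-Macaulay and geometrically $F$-injective fibers is due to Aberbach and Enescu \cite{AE} over a Cohen-Macaulay base, and to Datta and Murayama \cite{DM} in general. In Theorem \ref{thm_finj} the fiber only has to be cohomologically full instead of Cohen-Macaulay.
\end{itemize}

\medskip
\noindent\textbf{Organization.}
Section \ref{sec_thick} collects some facts on thickenings. In Section \ref{sec_kunneth} we prove the K\"unneth formula, and in Section \ref{sec_witt} we use it to study fiber-full homomorphisms in mixed characteristic. Section \ref{sec_ascent} contains the ascent theorem and its application to products. In Section \ref{sec_example} we verify Example \ref{ex_intro}, and Section \ref{sec_finj} deals with $F$-injectivity.

\section{Some lifting results for thickenings}\label{sec_thick}

Except for rings of Witt vectors, all rings are Noetherian. For a local ring $T$, we write $\HH^i(T)$ for its local cohomology with support in the maximal ideal. A \emph{thickening} is a surjection of local rings with nilpotent kernel. A thickening of a complete local ring is again complete.

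\begin{definition}
Let $R$ be a local ring and $N\ge0$ be an integer with $NR=0$. We say that $R$ is \emph{$N$-full} if $\HH^i(T)\to\HH^i(\widehat R)$ is surjective for all $i$ and all thickenings $T\to\widehat R$ with $NT=0$. We say that $R$ is \emph{cohomologically full} if it is $N$-full for $N=\chr(R)$.
\end{definition}

For complete rings this is the definition in \cite{DDM}, and the case $N=0$ is the notion of liftable local cohomology from \cite{KK}. A Cohen-Macaulay ring $R$ is $N$-full whenever $NR=0$, because top local cohomology is right exact.

\begin{setup}\label{setup_cohen}
Let $R$ be a complete local ring with $NR=0$. By the Cohen structure theorem, write $R=A/I$, where $A$ is a power series ring over a field of characteristic zero or over a Cohen ring. For $s\ge1$, the ring $R_{(s)}:=A/(I^s+NA)$ is a thickening of $R$ annihilated by $N$.
\end{setup}

\begin{lemma}\label{lem_lift}
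Assume Setup \ref{setup_cohen}. Let $R\to S$ be a local homomorphism to a complete local ring, and let $T\to S$ be a thickening with $NT=0$. Then, for some $s$, the composition $R_{(s)}\to R\to S$ lifts to a local homomorphism $R_{(s)}\to T$.
\end{lemma}
\begin{proof}
The restriction of $A\to S$ to the coefficient ring lifts to $T$ by \cite[$0_{\rm IV}$, 19.8.6]{EGA}. After lifting the images of the variables, we obtain a local homomorphism $A\to T$. It sends $I$ into the nilpotent kernel of $T\to S$, and so it annihilates $I^s+NA$ for $s\gg0$.
\end{proof}

\begin{remark}\label{rem_completion}
If $R$ is $N$-full, then its local cohomology lifts to the thickenings of $R$ itself that are annihilated by $N$, as one sees by completing. By Lemma \ref{lem_lift}, the converse holds when $R$ is a quotient of an unramified regular local ring of mixed characteristic. It also holds when $R$ is a quotient of a regular local ring containing a field and $N=\chr(R)$. So passing to the completion makes no difference for the rings that arise in geometry.
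\end{remark}

\begin{lemma}\label{lem_transfer}
Let $R\to S$ be a thickening that is surjective on all local cohomology modules. If $R$ is $N$-full, then so is $S$.
\end{lemma}
\begin{proof}
We may assume that both rings are complete. Let $T\to S$ be a thickening with $NT=0$, and choose $R_{(s)}\to T$ as in Lemma \ref{lem_lift}. The composition $\HH^i(R_{(s)})\to\HH^i(R)\to\HH^i(S)$ is surjective and factors through $\HH^i(T)$.
\end{proof}

In characteristic $p$, we denote by $\Fr$ the Frobenius endomorphism and its action on local cohomology. The next fact is from \cite{DDM}; we recall its proof.

\begin{lemma}\label{lem_Ffull}
Let $R$ be a cohomologically full local ring of prime characteristic $p$. Then $\Fr^e(\HH^i(R))$ generates the $R$-module $\HH^i(R)$ for all $i$ and $e$.
\end{lemma}
\begin{proof}
We may assume that $R=P/I$ with $P$ a power series ring over a field. Since Frobenius is flat on $P$, we have $\HH^i(P/I^{[p^e]})\cong P\otimes_{\Fr^e,P}\HH^i(R)$. Under this identification, the surjection onto $\HH^i(R)$ is $a\otimes\eta\mapsto a\,\Fr^e(\eta)$.
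\end{proof}

\section{A K\"unneth formula for local cohomology}\label{sec_kunneth}

\subsection{Completed \v{C}ech complexes}
We do not assume flatness in this subsection, since we will apply it to thickenings.

\begin{setup}\label{setup_cech}
Let $(R,\mm,k)\to(T,\nn)$ be a local homomorphism. Let $D^\bullet$ be the \v{C}ech complex of $R$ on a finite set of generators of $\mm$. Choose $y_1,\ldots,y_d\in\nn$ such that $\mm T+(y_1,\ldots,y_d)$ is $\nn$-primary, and let
$$
C^\bullet(T):\quad 0\to T\to\bigoplus_iT_{y_i}\to\cdots\to T_{y_1\cdots y_d}\to0
$$
be the \v{C}ech complex on these elements. Let $\hC^\bullet(T)=\varprojlim_s C^\bullet(T/\mm^sT)$ be its termwise $\mm$-adic completion.
\end{setup}

\begin{lemma}\label{lem_completed}
For every $R$-module $M$, there is a natural isomorphism
$$
\HH^i_\nn(M\otimes_RT)\;\cong\;\HH^i\big(D^\bullet\otimes_RM\otimes_R\hC^\bullet(T)\big).
$$
If $T$ is flat over $R$, then so are the terms of $\hC^\bullet(T)$.
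\end{lemma}
\begin{proof}
The left side is computed by $D^\bullet\otimes_RM\otimes_RC^\bullet(T)$. Let $U$ be one of the localizations of $T$ that occur in $C^\bullet(T)$, and let $\widehat U$ be its $\mm$-adic completion. As $U$ is Noetherian, $U\to\widehat U$ is flat. This proves the last assertion, and it gives
$$
\HH^a_\mm(M\otimes_R\widehat U)\;\cong\;\HH^a_\mm(M\otimes_RU)\otimes_U\widehat U\;\cong\;\HH^a_\mm(M\otimes_RU).
$$
The second isomorphism holds because the module is $\mm$-power torsion. Thus the map of bounded double complexes induced by $C^\bullet(T)\to\hC^\bullet(T)$ is a quasi-isomorphism on each column, and hence on total complexes.
\end{proof}

Consequently, each cocycle $\xi\in\hC^b(T)$ defines $R$-linear maps
$$
\HH^a_\mm(M)\longrightarrow\HH^{a+b}_\nn(M\otimes_RT),\qquad\eta\mapsto\eta\cdot\xi,
$$
by tensoring cocycles. These maps are natural in $M$. They are also compatible with commutative squares of local homomorphisms that preserve the chosen elements.

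\begin{lemma}\label{lem_cocycle}
Let $B$ be a nonzero quotient of $T/\mm T$. Suppose that $\HH^b(T/\mm^sT)\to\HH^b(B)$ is surjective for all $s\ge1$. Then every class in $\HH^b(B)$ is the image of a cocycle of $\hC^b(T)$.
\end{lemma}
\begin{proof}
The complexes $C^\bullet(T/\mm^sT)$ compute $\HH^\bullet(T/\mm^sT)$ and have surjective transition maps. By the Milnor exact sequence, the map
$$
\HH^b\big(\hC^\bullet(T)\big)\longrightarrow\varprojlim_s\HH^b(T/\mm^sT)
$$
is surjective. The kernels of the maps $\HH^b(T/\mm^sT)\to\HH^b(B)$ are Artinian $T$-modules, so they satisfy the Mittag-Leffler condition. Therefore $\varprojlim_s\HH^b(T/\mm^sT)\to\HH^b(B)$ is surjective as well.
\end{proof}

\subsection{The decomposition}
We now apply Setup \ref{setup_cech} to a flat local homomorphism $(R,\mm,k)\to(S,\nn)$ with closed fiber $S_0$.

\begin{theorem}\label{thm_kunneth}
Suppose that $R\to S$ is fiber-full.
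\begin{enumerate}
\item[\rm(i)] Every class in $\HH^b(S_0)$ is the image of a cocycle of $\hC^b(S)$.
\item[\rm(ii)] Let $\xi_j\in\hC^{b_j}(S)$, for $j\in J$, be cocycles whose images form a $k$-basis of $\bigoplus_b\HH^b(S_0)$. Then, for every $R$-module $M$ and every $i$, the map
$$
\bigoplus_{j\in J}\HH^{i-b_j}_\mm(M)\longrightarrow\HH^i_\nn(M\otimes_RS),\qquad(\eta_j)\mapsto\sum_j\eta_j\cdot\xi_j
$$
is bijective.
\item[\rm(iii)] If the images of the $\xi_j$ are only linearly independent, then this map is injective.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Lemma \ref{lem_cocycle} with $B=S_0$.

(ii) The cocycles define a map of complexes $\bigoplus_jR[-b_j]\to\hC^\bullet(S)$. Let $Q^\bullet$ be its cone. Since $0\le b_j\le d$, it is a bounded complex, and its terms are flat over $R$ by Lemma \ref{lem_completed}. We have $k\otimes_R\hC^\bullet(S)=C^\bullet(S_0)$, so our choice of the $\xi_j$ means that $k\otimes_RQ^\bullet$ is exact.

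By flatness and induction on the length, $L\otimes_RQ^\bullet$ is exact for every $R$-module $L$ of finite length. Taking direct limits, the same is true for every $\mm$-power torsion module $L$. In particular, the second page of the spectral sequence
$$
\HH^b\big(\HH^a_\mm(M)\otimes_RQ^\bullet\big)\;\Longrightarrow\;\HH^{a+b}\big(D^\bullet\otimes_RM\otimes_RQ^\bullet\big)
$$
vanishes. Hence $D^\bullet\otimes_RM\otimes_RQ^\bullet$ is exact, and the assertion follows from Lemma \ref{lem_completed}.

(iii) Extend the images to a homogeneous basis, lift the new elements by (i), and apply (ii).
\end{proof}

\begin{corollary}\label{cor_exact}
If $R\to S$ is fiber-full, then each functor $M\mapsto\HH^b_\nn(M\otimes_RS)$ is exact on $R$-modules of finite length.
\end{corollary}
\begin{proof}
On these modules, the functor is a direct sum of copies of the identity functor.
\end{proof}

\section{Fiber-full homomorphisms in mixed characteristic}\label{sec_witt}

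In this section we compare different thickenings of a ring of characteristic $p$ by means of Witt vectors. The connecting maps that appear are Serre's Bockstein operators \cite{Serre}; see \cite{SW} for Bockstein operators in local cohomology.

Let $B$ be a local ring of prime characteristic $p$. We write $\HH^b(W_nB)$ for the cohomology, with support in the closed point, of the sheaf of Witt vectors of length $n$ on $\Spec(B)$. We need the following standard construction.

\begin{lemma}\label{lem_ghost}
Let $T\to B$ be a thickening with $p^nT=0$. For $e\gg0$ there is a ring homomorphism
$$
\theta:W_nB\longrightarrow T,\qquad(a_0,\ldots,a_{n-1})\mapsto\sum_{i=0}^{n-1}p^i\,\widetilde a_i^{\;p^{e-i}},
$$
where $\widetilde a_i\in T$ is any lift of $a_i$. It comes from a map of sheaves on $\Spec(B)$. Its composition with $T\to B$ is the projection $W_nB\to B$ followed by $\Fr^e$.
\end{lemma}
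\begin{proof}
The kernel $K$ of $T\to B$ is nilpotent and contains $p$. If $a\equiv a'$ modulo $K$, then $a^{p^f}\equiv a'^{\,p^f}$ modulo $K^{f+1}$. Thus, for $e\gg0$, the ghost component $W_{e+1}T\to T$ factors through the surjection $W_{e+1}T\to W_nB$. The same $e$ works for all localizations of $T$.
\end{proof}

\begin{theorem}\label{thm_witt}
Let $(R,\mm,k)\to S$ be a flat local homomorphism whose closed fiber $S_0$ is cohomologically full, and let $N=\chr(R)$. The following two conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] $R\to S$ is fiber-full.
\item[\rm(2)] $S_0$ is $N$-full.
\end{enumerate}
Both conditions hold if $R$ contains a field.
\end{theorem}
\begin{proof}
Neither condition changes under completion, so we assume that $R$ and $S$ are complete. Each $S/\mm^sS$ is a thickening of $S_0$ annihilated by $N$, and so (2) implies (1). If $R$ contains a field, then $N=\chr(S_0)$ and (2) is the hypothesis.

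It remains to prove that (1) implies (2) when $k$ has characteristic $p>0$. Let $T\to S_0$ be a thickening with $NT=0$, and write $\chr(T)=p^n$. Since $p^n$ divides $N$, we have $p^{n-1}\neq0$ in $R$. Fix $b$. We prove the following assertion for $1\le i\le n$ by induction:
\begin{itemize}
\item[$(\ast_i)$] There is an integer $e_i$ such that the image of $\HH^b(W_iS_0)\to\HH^b(S_0)$ contains $\Fr^{e_i}(\HH^b(S_0))$.
\end{itemize}
For $i=1$ we take $e_1=0$. Assume $(\ast_i)$ with $i<n$. As $p^i\ne0$ in $R$, Nakayama's lemma and Krull's intersection theorem give an $s$ with $p^i\notin p^i\mm+\mm^s$. Put $R'=R/(p^i\mm+\mm^s)$ and $S'=R'\otimes_RS$. Then $p^iR'\cong k$, and $S'$ is a thickening of $S_0$ annihilated by $p^{i+1}$. By flatness and Lemma \ref{lem_ghost}, we obtain a commutative diagram with exact rows
$$
\begin{CD}
0@>>>S_0@>{V^i}>>W_{i+1}S_0@>>>W_iS_0@>>>0\\
@.@VV{\Fr^{e-i}}V@VV{\theta}V@VVV\\
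0@>>>S_0@>{p^i}>>S'@>>>S'/p^iS'@>>>0,
\end{CD}
$$
and the corresponding diagram of sheaves of abelian groups. The connecting maps of the bottom row vanish by Corollary \ref{cor_exact}. Hence the connecting map $\delta:\HH^b(W_iS_0)\to\HH^{b+1}(S_0)$ of the top row satisfies $\Fr^{e-i}\circ\delta=0$.

The top row is functorial in the ring $S_0$, so $\delta$ commutes with the maps induced by Frobenius. Therefore $\Fr^{e-i}(\zeta)$ lifts to $\HH^b(W_{i+1}S_0)$ for every $\zeta\in\HH^b(W_iS_0)$. This proves $(\ast_{i+1})$ with $e_{i+1}=e_i+e-i$.

Finally, apply Lemma \ref{lem_ghost} to $T$. Together with $(\ast_n)$, it shows that the image of $\HH^b(T)\to\HH^b(S_0)$ contains $\Fr^{f}(\HH^b(S_0))$ for some $f$. This image is an $S_0$-submodule, so it equals $\HH^b(S_0)$ by Lemma \ref{lem_Ffull}.
\end{proof}

\begin{corollary}
Suppose that a cohomologically full ring $B$ is the closed fiber of one fiber-full homomorphism whose source has characteristic zero. Then every flat local homomorphism with closed fiber $B$ is fiber-full.
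\end{corollary}
\begin{proof}
By Theorem \ref{thm_witt}, the ring $B$ is $0$-full.
\end{proof}

\section{Ascent of cohomological fullness}\label{sec_ascent}

We are now ready to prove the ascent theorem. The case $N=0$ says that liftable local cohomology ascends in every characteristic.

\begin{theorem}\label{thm_ascent}
Let $R\to S$ be a flat local homomorphism with closed fiber $S_0$, and let $N\ge0$ be an integer with $NR=0$. If $R$ and $S_0$ are $N$-full, then so is $S$.
\end{theorem}
\begin{proof}
We may assume that $R$ and $S$ are complete. Since $S_0$ is $N$-full, $R\to S$ is fiber-full. Let $T\to S$ be a thickening with $NT=0$. By Lemma \ref{lem_lift}, there are a thickening $(R',\mm')\to R$ with $NR'=0$ and a local homomorphism $R'\to T$ lifting $R\to S$.

Choose generators of $\mm'$, and choose $y_1,\ldots,y_d\in T$ mapping to a system of parameters of $S_0$. We use these elements in Setup \ref{setup_cech} for $R'\to T$, and their images for $R\to S$.

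For every $s\ge1$, the map $T/\mm'^sT\to S_0$ is a thickening annihilated by $N$, so it is surjective on local cohomology. By Lemma \ref{lem_cocycle}, there are cocycles $\xi'_j\in\hC^{b_j}(T)$ whose images form a basis of $\bigoplus_b\HH^b(S_0)$ over the residue field of $R$. Let $\xi_j$ be the image of $\xi_j'$ in $\hC^{b_j}(S)$. Multiplication by these cocycles gives a commutative square
$$
\begin{CD}
\bigoplus_j\HH^{i-b_j}(R')@>{(\xi'_j)}>>\HH^i(T)\\
@VVV@VVV\\
\bigoplus_j\HH^{i-b_j}(R)@>{(\xi_j)}>>\HH^i(S).
\end{CD}
$$
The left map is surjective because $R$ is $N$-full, and the bottom map is bijective by Theorem \ref{thm_kunneth}. Hence the right map is surjective.
\end{proof}

\begin{corollary}\label{cor_main}
Let $R\to S$ be a flat local homomorphism such that $R$ and $S_0$ are cohomologically full. If $R\to S$ is fiber-full, then $S$ is cohomologically full. This applies whenever $R$ contains a field or $S_0$ is Cohen-Macaulay.
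\end{corollary}
\begin{proof}
By faithful flatness, $\chr(S)=\chr(R)$. Combine Theorem \ref{thm_witt} with Theorem \ref{thm_ascent} for $N=\chr(R)$.
\end{proof}

We call a locally Noetherian scheme cohomologically full if all its local rings are.

\begin{corollary}
Let $X$ and $Y$ be cohomologically full schemes over a field $k$, with $X$ locally of finite type. Then $X\times_kY$ is cohomologically full.
\end{corollary}
\begin{proof}
Let $K$ be any field extension of $k$. The flat morphism $X_K\to X$ has fibers $\Spec(\kappa(x)\otimes_kK)$. These are Cohen-Macaulay because $\kappa(x)$ is finitely generated over $k$ (see \cite[\S2.1]{BH}). By Corollary \ref{cor_main}, $X_K$ is cohomologically full. Thus all fibers of the flat morphism $X\times_kY\to Y$ are cohomologically full, and we apply Corollary \ref{cor_main} again.
\end{proof}

\section{An example in mixed characteristic}\label{sec_example}

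We show that the fiber-full hypothesis cannot be dropped. The construction is a modification of Reisner's example \cite{Reisner}.

\begin{setup}\label{setup_example}
Let $R=\ZZ_{(2)}$. Let $\Delta$ be a triangulation of the real projective plane with a facet $\sigma=\{1,2,3\}$, and let $\Gamma=\Delta\setminus\{\sigma\}$. Consider the Stanley-Reisner rings $P=R[\Delta]$ and $Q=R[\Gamma]=P/(x_1x_2x_3)$. Let $T$ and $S$ be the localizations of
$$
P[t]/(t^2)=P\oplus Pt\qquad\text{and}\qquad P[t]/(t^2,\,t\,x_1x_2x_3)=P\oplus Qt
$$
at the ideal generated by $2$, $t$ and the variables $\mathbf{x}$ of $P$.
\end{setup}

\begin{theorem}\label{thm_example}
The homomorphism $R\to S$ is flat, and $R$ and $S/2S$ are cohomologically full. The ring $S$ is not cohomologically full.
\end{theorem}
\begin{proof}
The rings $P$ and $Q$ are free $R$-modules, and $R$ is regular. Since $\sigma$ is a facet, the kernel $L$ of $P\to Q$ is a free $R[x_1,x_2,x_3]$-module generated by $x_1x_2x_3$.

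We use the computation behind Hochster's formula \cite[\S5.3]{BH}, which is valid over any coefficient ring. In multidegree zero, the \v{C}ech complex of $P$ on $\mathbf x$ is the augmented cochain complex of $\Delta$, shifted by one. The corresponding complex for $L$ is the relative cochain complex of $(\Delta,\Gamma)$.

First we reduce modulo $2$, which we indicate by a bar. The module $\HH^i_{(\mathbf x)}(\overline L)$ vanishes for $i\ne3$. For $i=3$ it is Artinian, and its socle is its multidegree zero part. On this socle, the map $\HH^3_{(\mathbf x)}(\overline L)\to\HH^3_{(\mathbf x)}(\overline P)$ is
$$
\HH^2(\Delta,\Gamma;\FF_2)\longrightarrow\HH^2(\Delta;\FF_2),
$$
which is bijective. So the whole map is injective, and $\HH^i_{(\mathbf x)}(\overline P)\to\HH^i_{(\mathbf x)}(\overline Q)$ is surjective for all $i$. Hence the thickening $T/2T\to S/2S$ is surjective on local cohomology.

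The ring $\overline P_{(\mathbf x)}$ is cohomologically full, being a localization of a Stanley-Reisner ring over a field at its graded maximal ideal \cite[Remark 2.5]{DDM}. The ring $T/2T$ is flat over it with Artinian closed fiber, so it is cohomologically full by Corollary \ref{cor_main}. Lemma \ref{lem_transfer} now shows that $S/2S$ is cohomologically full.

Next let $\nn=(2,\mathbf x)\subset P$. In multidegree zero, the map $\HH^4_\nn(L)\to\HH^4_\nn(P)$ is
$$
\QQ/R=\HH^2(\Delta,\Gamma;\QQ/R)\longrightarrow\HH^2(\Delta;\QQ/R)=\ZZ/2\ZZ\otimes_\ZZ\QQ/R=0.
$$
It is not injective, so $\HH^3_\nn(P)\to\HH^3_\nn(Q)$ is not surjective. This map is a direct summand of $\HH^3(T)\to\HH^3(S)$. As $T\to S$ is a thickening of rings of characteristic zero, $S$ is not cohomologically full.
\end{proof}

\section{Ascent of $F$-injectivity}\label{sec_finj}

A local ring of prime characteristic is \emph{$F$-injective} if Frobenius acts injectively on its local cohomology modules. The decomposition in Theorem \ref{thm_kunneth} holds for every choice of cocycles, and this allows us to compare Frobenius actions.

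\begin{theorem}\label{thm_finj}
Let $(R,\mm,k)\to S$ be a flat local homomorphism of rings of prime characteristic $p$. Suppose that $S_0$ is cohomologically full, and that $S_0\otimes_kk'$ is $F$-injective for every finite purely inseparable extension $k'$ of $k$. Then $S$ is $F$-injective if and only if $R$ is.
\end{theorem}
\begin{proof}
By Theorem \ref{thm_witt}, $R\to S$ is fiber-full. Choose cocycles $\xi_j\in\hC^{b_j}(S)$ whose images $\overline\xi_j$ form a $k$-basis of $\bigoplus_b\HH^b(S_0)$.

The classes $\Fr(\overline\xi_j)$ are linearly independent over $k$. Indeed, given a finite relation $\sum_jc_j\Fr(\overline\xi_j)=0$, let $k'$ be obtained by adjoining the elements $c_j^{1/p}$. Frobenius annihilates the class $\sum_j\overline\xi_j\otimes c_j^{1/p}$ in $\bigoplus_b\HH^b(S_0\otimes_kk')$. So this class is zero, and all $c_j$ vanish.

Each term of the complexes $D^\bullet$, $\hC^\bullet(S)$ and $D^\bullet\otimes_R\hC^\bullet(S)$ is a finite product of rings, and the differentials are signed sums of ring homomorphisms. Thus Frobenius acts on these complexes, compatibly with Lemma \ref{lem_completed}. For $\eta_j\in\HH^{i-b_j}(R)$, almost all zero, we get
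$$
\Fr\Big(\sum_j\eta_j\cdot\xi_j\Big)=\sum_j\Fr(\eta_j)\cdot\Fr(\xi_j).
$$
By Theorem \ref{thm_kunneth}(iii), applied to the cocycles $\Fr(\xi_j)$, the right side vanishes if and only if every $\Fr(\eta_j)$ does. By Theorem \ref{thm_kunneth}(ii), the kernel of Frobenius on $\HH^i(S)$ is therefore the direct sum of its kernels on the modules $\HH^{i-b_j}(R)$. The index set is nonempty because $\HH^{\dim S_0}(S_0)\ne0$, and the theorem follows.
\end{proof}

\end{document}
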